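\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
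\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\disc}{\operatorname{disc}}

\title[Uniform potential density on hyperk\"ahler varieties]{On uniform potential density of rational points on hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that a hyperk\"ahler variety of known deformation type with a rational Lagrangian fibration, over any field of characteristic zero, acquires a Zariski dense set of rational points over an extension whose degree is bounded in terms of the dimension alone. The bound is independent of the field, the polarization and the index of the fibration. The same holds in every deformation type with $b_2\geq 5$, provided that the Euler characteristic is nonzero or that the variety has a rational point. We first treat varieties with two regular Lagrangian fibrations, by finding points of bounded degree on a singular fibre. We then reduce to this case by a Shafarevich--Tate twist which covers the given variety with bounded degree and is defined over a bounded extension.
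\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rational points on a variety $X$ over a field $k$ are \emph{potentially dense} if they become Zariski dense over some finite extension $L$ of $k$. By Faltings' theorem, a curve over a number field has this property exactly when its genus is at most one. In higher dimension, Campana \cite{Cam04} expects it for all special varieties, and in particular whenever the canonical class is trivial. It is known for abelian varieties \cite{HT00} and for K3 surfaces which are elliptic or have infinitely many automorphisms \cite{BT00}. For hyperk\"ahler varieties, the expectation reads as follows.

\begin{conjecture}\label{conj:pd}
Rational points are potentially dense on all hyperk\"ahler varieties over number fields.
\end{conjecture}

Hassett and Tschinkel \cite{HT00} proved this for certain Hilbert schemes of K3 surfaces. Amerik and Voisin \cite{AVo08} treated the variety of lines of a sufficiently general cubic fourfold, and Xu \cite{Xu26} that of every smooth cubic fourfold. The broadest result is due to Gong \cite[Theorem~4.7 and Remark~4.8]{Gon26}, who proved Conjecture~\ref{conj:pd} for varieties with $b_2\geq 5$ and a rational Lagrangian fibration. As observed in \cite{Xu26}, that proof works over all fields of characteristic zero.

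These theorems do not say how large $L$ has to be. Following Lai and Nakahara \cite{LN22}, a collection of varieties satisfies \emph{uniform potential density} if $[L:k]$ can be bounded by one constant for the whole collection. They established this for connected algebraic groups of fixed dimension, and for elliptic K3 surfaces over number fields under additional hypotheses.

Uniformity already fails for curves of genus one, which can have arbitrarily large index. A Lagrangian fibration is a family of torsors under abelian varieties, and its index is also unbounded. For instance, on a K3 surface with Picard lattice $U(d)$, every multisection of an elliptic fibration has degree at least $d$, and every polarization has degree at least $2d$. Twisting gives similar unbounded families in higher dimension. It is therefore not clear that these varieties contain even one closed point of bounded degree.

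\begin{question}\label{q:uniform}
Do the hyperk\"ahler varieties of a given dimension with a rational Lagrangian fibration satisfy uniform potential density?
\end{question}

We answer this question affirmatively for all known deformation types. Let us fix the definitions. A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form. We denote its dimension by $2n$ and assume $n\geq 2$. A \emph{hyperk\"ahler variety} over a field of characteristic zero is a smooth projective variety which becomes a hyperk\"ahler manifold under a complex embedding of a finitely generated field of definition. The \emph{known types} are $K3^{[n]}$-type, generalized Kummer type, OG6 and OG10. A \emph{(regular) Lagrangian fibration} is a surjective morphism to $\PP^n$ with connected Lagrangian fibres, and a \emph{rational Lagrangian fibration} is a Lagrangian fibration on a birational hyperk\"ahler model. When $b_2\geq 5$, one exists over $\bar k$ if and only if $\NS(X_{\bar k})$ contains a nonzero isotropic class (see Lemma~\ref{lem:cusp}).

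We can now state our main result.

\begin{theorem}[=Theorem~\ref{thm:main}]
For every $n$ there is a constant $D(n)$ with the following property. Let $X$ be a hyperk\"ahler variety of dimension $2n$ with $b_2(X)\geq 5$ over a field $k$ of characteristic zero, such that $\NS(X_{\bar k})$ contains a nonzero isotropic class. Assume that $X$ is of known type, or more generally that its topological Euler characteristic is nonzero, or that $X(k)\neq\varnothing$. Then $X(L)$ is Zariski dense for some extension $L/k$ of degree at most $D(n)$.
\end{theorem}

To our knowledge, even the existence of a closed point of bounded degree on these varieties is new. The proof also gives a geometric statement. For each deformation type with $b_2\geq 5$ there is a single prime $p$ such that every projective member with a nonzero isotropic divisor class is rationally dominated, with degree $p^{2n}$, by a member carrying two \emph{regular} Lagrangian fibrations (=Theorem~\ref{thm:twist}).

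We give three applications. Uniform potential density holds for all varieties of known type, fixed dimension and Picard rank at least five (=Corollary~\ref{cor:rank5}). Over a $p$-adic field, one finite extension works simultaneously for all Lagrangian fibred varieties of known type and fixed dimension (=Corollary~\ref{cor:local}). Finally, points of uniformly bounded degree are Zariski dense on every sixfold of generalized Kummer type, including those of Picard rank one (=Corollary~\ref{cor:kummer}).

We do not settle Conjecture~\ref{conj:pd}. Potential density itself was already known for the varieties in the main theorem by \cite{Gon26}, and our contribution is the uniform bound.

\subsection{Methodology}
We keep the outline of \cite{Gon26}: dominate $X$ by a Shafarevich--Tate twist $Y$ with two fibrations, and use a fibre of one fibration as a multisection of the other, following \cite{HT00}. Three steps of that argument are not uniform. The degree of $Y\dashrightarrow X$ grows with the index of the fibration and the discriminant of the Picard lattice. The field of definition of $Y$ is not controlled. Lastly, the multisection is a torsor, which has to be given a rational point.

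For the first step, we write $X$ as a twist of a variety from a bounded family and divide the twisting parameter by a fixed prime $p$. There are many ways to divide. A wall separating the two natural isotropic classes of the resulting twist forces one of boundedly many quadratic congruences modulo $p$, and we choose the division to violate all of them. For the second step, we view $Y$ as an \'etale cover of an open subset of $X$. This cover has no automorphisms and boundedly many conjugates, so it descends to a bounded extension.

For the third step, we use the singular fibres. Twisting does not change the fibres, so geometrically they form a bounded family. If the Euler characteristic of $Y$ is nonzero, then so is that of some fibre, and we show that every form of such a fibre has a dense set of points of bounded degree. Since both fibrations are regular, this fibre surjects onto the base of the other one. We thus obtain points of bounded degree on smooth fibres.

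\subsection{Notations and terminology}
We write $\chi(Z)$ for the topological Euler characteristic, $q$ for the Beauville--Bogomolov form and $(\cdot,\cdot)$ for its bilinear form, so that $q(x)=(x,x)$. Except in Section~\ref{sec:main}, the field $k$ is finitely generated over $\QQ$, and we fix an embedding $\bar k\subset\CC$.

A set of complex projective schemes, possibly equipped with line bundles or morphisms, is \emph{bounded} if its members occur in one projective family over a base of finite type. By Noetherian induction, boundedness is preserved by taking irreducible components, singular loci, normalizations, intersections and preimages. A family over a base of finite type is topologically locally trivial over the strata of a finite stratification \cite[Corollaire~5.1]{Vrd76}, so its topological invariants take finitely many values.

A number is \emph{bounded} if its absolute value is at most a constant depending only on the bounded set under discussion (in Section~\ref{sec:points}) or on the deformation type (in Sections~\ref{sec:two} and~\ref{sec:one}). A \emph{bounded extension} is a field extension of bounded degree. We often replace $k$ by a bounded extension without changing notation, and each proof does so a bounded number of times.

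\section*{Acknowledgement and AI statement}
This paper was written by an AI system, starting from \cite{Gon26}. Lemmas~\ref{lem:multisection} and~\ref{lem:multiplication} are adapted from that paper. The idea that Lagrangian fibrations are bounded up to twisting appears in \cite{Saw16,EFGMS}.

\section{Points of bounded degree}\label{sec:points}
In this section, we collect the arithmetic tools. The main one concerns varieties over $k$ which lie in a bounded set over $\CC$, but are not assumed to have an embedding of bounded degree over $k$.

\subsection{Preliminary results}
A point of an abelian variety is \emph{nondegenerate} if its multiples are Zariski dense. By Poincar\'e reducibility, this means that no nonzero geometric endomorphism kills it.

\begin{lemma}\label{lem:nondegenerate}
Let $V\subset\PP^M_k$ be a geometrically integral projective variety of degree $\delta$, and let $\psi:V\to A$ be a surjective morphism to an abelian variety. Every nonempty open subset of $V$ contains a closed point $v$ of degree at most $\delta$ such that $\psi(v)$ is nondegenerate.
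\end{lemma}

\begin{proof}
A general linear projection $\pi:V\to\PP^{\dim V}$ is finite of degree $\delta$. Choose a nonempty open subset $O$ of the target over which $\pi$ is \'etale, and whose preimage lies in the given open set. Let $k'/k$ be a finite extension over which all endomorphisms of $A_{\bar k}$ are defined. Then $V'=\pi^{-1}(O)_{k'}$ is integral, and finite \'etale over $O$.

Since $\psi$ is surjective, $u\mapsto u\circ\psi$ embeds the finitely generated group $\End(A_{\bar k})$ in $A(V')$. The latter is the group of sections of an abelian scheme over $O$, namely the Weil restriction of $A\times V'$. The field $k$ is Hilbertian. By N\'eron's specialization theorem \cite[Chapter~9, \S6]{Lan83}, there is a point of $O(k)$ over which $V'$ has only one point and at which specialization is injective on $\End(A_{\bar k})$. If $v$ is the point of $V$ above it, then no nonzero endomorphism kills $\psi(v)$.
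\end{proof}

Let $T\to U$ be a torsor under an abelian scheme $A$ over a smooth geometrically integral variety $U$. A zero-cycle $\sum_i z_i$ of degree $\delta>0$ on the generic fibre defines a rational map $\varphi(x)=\sum_i(x-z_i)$ from $T$ to $A$. It extends to a $U$-morphism, because $T$ is smooth and the fibres of $A$ contain no rational curves. It satisfies
\begin{equation}\label{eq:phi}
\varphi(x+a)=\varphi(x)+\delta a .
\end{equation}
The next lemma combines \cite[Proposition~2.2 and Lemma~2.3]{Gon26}, and goes back to \cite{HT00}.

\begin{lemma}\label{lem:multisection}
Let $M\subset T$ be a smooth, geometrically integral, locally closed subvariety which dominates $U$. Assume that $M(k)$ is Zariski dense, and that $\varphi(z)$ is nondegenerate in its fibre for some $z\in M(k)$. Then $T(k)$ is Zariski dense.
\end{lemma}

\begin{proof}
View $\varphi|_M$ as a section $s$ of $A_M\to M$. Suppose that the multiples of $s$ are not dense in the generic fibre. Then a nonzero endomorphism of that fibre, defined over $k(M)$, kills $s$. As $M$ is normal, this endomorphism extends to $A_M$ \cite[Proposition~I.2.7]{FC90}, and it is nonzero on every fibre by rigidity. This contradicts the assumption at $z$.

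Hence the sections $x\mapsto(x+j\varphi(x),x)$, for $j\in\ZZ$, have dense union in $T\times_UM$. Each of them has dense $k$-points, and $T\times_UM$ dominates $T$.
\end{proof}

We also need the following well-known fact.

\begin{lemma}\label{lem:euler-cycle}
Every reduced projective scheme $Z$ over $k$ carries a zero-cycle of degree $\chi(Z_\CC)$.
\end{lemma}

\begin{proof}
If $Z$ is smooth, take the top Chern class of the tangent bundle on each component. In general, let $\pi:\widetilde Z\to Z$ be a resolution which is an isomorphism outside the singular locus $Z'$. Then
\begin{equation}\label{eq:additive}
\chi(Z)=\chi(\widetilde Z)-\chi(\pi^{-1}Z')+\chi(Z'),
\end{equation}
and we conclude by induction on the dimension, pushing the three cycles forward to $Z$.
\end{proof}

\subsection{Forms of varieties in a bounded set}
We first show that a zero-cycle of bounded nonzero degree allows us to descend a polarization. The cycle need not be effective, and the points in its support may have arbitrarily large degree.

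\begin{lemma}\label{lem:normal}
Fix a bounded set of normal polarized complex varieties. Let $Z$ be a projective variety over $k$ such that $(Z_\CC,H)$ belongs to this set for some $H$. Assume that $Z$ has a zero-cycle $\zeta$ of bounded degree $u\neq 0$. Then, after a bounded extension, $Z$ embeds in a projective space of bounded dimension, with hyperplane class algebraically equivalent to a bounded multiple of $H$.
\end{lemma}

\begin{proof}
We may assume that $d=\dim Z>0$. The algebraically trivial line bundles on the members of a bounded set form a bounded family \cite[\S9.6]{Kle05}. Hence there is a bounded $m$ such that every line bundle algebraically equivalent to $mH$ is very ample without higher cohomology.

The group $\NS(Z_{\bar k})$ embeds in $H^2(Z_\CC,\ZZ)$, so its rank and its torsion are bounded. The Galois group acts on it through a finite group, whose order is then bounded by Minkowski's theorem. After a bounded extension, the action is trivial. Thus $\Gal(\bar k/k)$ acts on the set $\mathcal P\subset\Pic(Z_{\bar k})$ of line bundles algebraically equivalent to $mH$.

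Since $Z$ is normal, $\Pic^0_Z$ is an abelian variety. Let $\Alb_Z$ be its dual, and let $\alb$ be the Albanese homomorphism on rational equivalence classes of zero-cycles of degree zero. The map
$$\Psi:\mathcal P\to\Alb_Z(\bar k),\qquad \Psi(\cL)=\alb\bigl(u\,c_1(\cL)^d-m^d(H^d)\,\zeta\bigr)$$
is Galois equivariant. We claim that its fibres are nonempty and have bounded cardinality.

For a one-cycle $\gamma$ on $Z_{\bar k}$, put $\theta_\gamma(\xi)=\alb(c_1(\xi)\cdot\gamma)$ for $\xi\in\Pic^0_Z(\bar k)$. If $\gamma$ is an integral curve with normalization $C$, this is the composition $\Pic^0_Z\to J(C)\to\Alb_Z$. Hence $\theta_\gamma$ is a homomorphism of abelian varieties, given on lattices, up to sign, by cap product with $[\gamma]$ on $H^1(Z_\CC,\ZZ)$. In particular, it vanishes if $\gamma$ is homologically trivial. So the terms of order at least two in $\xi$ do not contribute to $\Psi(\cL\otimes\xi)$, and
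$$\Psi(\cL\otimes\xi)=\Psi(\cL)+ud\,\theta_C(\xi),$$
where $C$ is a general complete intersection of $d-1$ members of $|\cL|$. The curve $C$ is smooth and lies in the smooth locus of $Z$. By the Lefschetz theorem for the smooth locus and the normality of $Z$, the map $\pi_1(C_\CC)\to\pi_1(Z_\CC)$ is surjective. Thus $\Pic^0_Z\to J(C)$ has finite kernel, and $\theta_C$ is an isogeny, being the pullback of the principal polarization. Its degree is a topological invariant of $(Z_\CC,mH)$, so it is bounded. This proves the claim.

After a bounded extension, some $\cL\in\Psi^{-1}(0)$ is Galois invariant. Its linear system embeds $Z$ in a Severi--Brauer variety of dimension $h^0(\cL)-1$, which splits over an extension of degree at most $h^0(\cL)$.
\end{proof}

A closed subscheme of bounded degree in $\PP^M_k$ has a dense set of closed points of bounded degree, as one sees by linear projection. Combining this with Lemma~\ref{lem:normal}, we can pass from one irreducible component to the next.

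\begin{proposition}\label{prop:forms}
Fix a bounded set of reduced complex projective schemes. Let $F$ be a projective scheme over $k$ such that $F_\CC$ is connected and belongs to this set. If $F(k)\neq\varnothing$ or $\chi(F_\CC)\neq 0$, then closed points of bounded degree are Zariski dense in $F$.
\end{proposition}

\begin{proof}
After a bounded extension, the irreducible components $F_i$ of $F$ are geometrically irreducible. Let $\nu_i:Z_i\to F_i$ be their normalizations. We polarize $Z_{i,\CC}$ by pulling back the polarization of the bounded family. These polarized varieties form a bounded set.

We first show, by induction on the dimension and without assuming connectedness, that $\chi(F_\CC)\neq 0$ implies the existence of one closed point of bounded degree. Formula \eqref{eq:additive} also holds with the normalization in place of the resolution. If the singular locus of $F$ or its reduced preimage has nonzero Euler characteristic, we apply the induction hypothesis to it. Otherwise some $\chi(Z_{i,\CC})$ is nonzero. This number is bounded, so Lemmas~\ref{lem:euler-cycle} and~\ref{lem:normal} give a point of bounded degree on $Z_i$.

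In both cases of the proposition, some component $F_i$ therefore has a point of bounded degree. The fibres of $\nu_i$ have bounded cardinality, so the same holds for $Z_i$. By Lemma~\ref{lem:normal}, $Z_i$ has an embedding of bounded degree over a bounded extension. Hence points of bounded degree are dense in $F_i$.

If $F_j$ meets $F_i$, then $\nu_i^{-1}(F_i\cap F_j)$ has bounded degree in this embedding, because its degree depends only on the numerical class of the hyperplane. So $F_j$ also has a point of bounded degree. Since $F_\CC$ is connected, we reach every component in a bounded number of steps.
\end{proof}

\section{Hyperk\"ahlers with two regular Lagrangian fibrations}\label{sec:two}
From now on, we fix a deformation type of dimension $2n$ with second Betti number $b\geq 5$. In this section, we show that its Lagrangian fibrations are bounded up to twisting. We then prove uniform potential density when there are two of them.

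\subsection{Walls, twists and boundedness}
We use the following known results. Here $X$ is a hyperk\"ahler manifold of the fixed type, $\Lambda=H^2(X,\ZZ)$, and $\sigma$ is the class of a symplectic form.

\begin{enumerate}[(H1)]
\item \emph{Walls} (\cite[Theorem~6.2]{AV15}, \cite[Theorem~3.17]{AV20}). The set $\cW\subset\Lambda$ of primitive MBM classes is invariant under sign change and parallel transport. There is a bounded integer $C_0\geq 1$ with $-C_0\leq q(z)<0$ for all $z\in\cW$. The elements of $\cW$ of type $(1,1)$ are called \emph{wall classes}. Their orthogonal hyperplanes are locally finite in the positive cone and divide it into \emph{chambers}. The K\"ahler cone is a chamber, and every chamber is the image of the K\"ahler cone of a birational model under an integral Hodge isometry.

\item \emph{Fibrations.} If $X$ is projective, every nonzero nef isotropic class in $\NS(X)$ is proportional to $f^*\cO(1)$ for a Lagrangian fibration $f:X\to\PP^n$. For the known types, see \cite{Mar14,Mat17,MR21,MO22}. In general, semiampleness is proved in \cite{EM26,OAI26a}, and the base is identified in \cite{OAI26b}; see also \cite{Kim26}.

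\item \emph{Torelli} (\cite{Ver13}, \cite[Theorem~1.3]{Mar11}, \cite{Huy99}). The monodromy group has finite index in $O(\Lambda)$. Two hyperk\"ahler manifolds related by a parallel transport operator which is a Hodge isometry are birational. Birational hyperk\"ahler manifolds are deformation equivalent. The manifold $X$ is projective if $\NS(X)$ contains a class of positive square.

\item \emph{Twists} (\cite[Theorem~A and \S2.2]{Aba24}; see also \cite{AR21}). Let $f:X\to\PP^n$ be a Lagrangian fibration, and let $e$ be the primitive class on the ray of $f^*\cO(1)$. There is a family $(X_t)_{t\in\CC}$ of hyperk\"ahler manifolds with $X_0=X$, all having the same underlying smooth manifold, such that $X_t$ has period $\sigma+te$ and the same map $f$ is a Lagrangian fibration on $X_t$. Moreover, there is a \v Cech cocycle $(v_{ij})$ of vertical holomorphic vector fields, for an open cover $(B_i)$ of $\PP^n$, such that $X_t$ is isomorphic over $\PP^n$ to the manifold obtained by regluing the $f^{-1}(B_i)$ along $\exp(tv_{ij})$. In particular, all $X_t$ have the same fibres. We call them the \emph{twists} of $X$.
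\end{enumerate}

We will also use that a definite integral lattice of rank at most $b$ has at most
\begin{equation}\label{eq:count}
(2\sqrt C+1)^b
\end{equation}
vectors with $|q|\leq C$. Indeed, the open balls of radius $1/2$ around lattice points are disjoint.

\begin{lemma}\label{lem:cusp}
Let $X$ be projective, and let $e\in\NS(X)$ be a nonzero isotropic class in the closure of the positive cone. Let $h$ be a class in the positive cone with $q(h)>C_0(h,e)^2$. Then every wall class $z$ with $(z,e)>0$ satisfies $(z,h)>0$. Consequently, some birational model of $X$ has a Lagrangian fibration.
\end{lemma}

\begin{proof}
If $(z,h)\leq 0$, then $z$ is orthogonal to $h'=h+\lambda e$ for some $\lambda\geq 0$. The form is negative definite on $h'^\perp\subset H^{1,1}(X,\RR)$, and the projection of $e$ to this subspace has square $-(h,e)^2/q(h')$. The Cauchy--Schwarz inequality gives
$$1\leq(z,e)^2\leq C_0(h,e)^2/q(h')<1,$$
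a contradiction.

Now take $h=\omega+\lambda e$ with $\omega$ K\"ahler and $\lambda$ large. By the first part, the half-line $h+\RR_{\geq 0}e$ meets no wall. Thus $e$ lies in the closure of a chamber, and the last assertion follows from (H1) and (H2).
\end{proof}

Given a Lagrangian fibration as in (H4), we put
$$K=e^\perp\cap\Lambda,\qquad N=\{z\in K:(z,\sigma)=0\}.$$
Then $N=\NS(X_t)\cap e^\perp$ for every $t$, and $N/\ZZ e$ is negative definite.

\begin{proposition}\label{prop:bounded}
Every Lagrangian fibration $f:X\to\PP^n$ has a twist $X_t$ with an ample class $h$ such that $q(h)$ and $(h,e)$ are bounded. The resulting triples $(X_t,h,f)$ form a bounded set.
\end{proposition}

\begin{proof}
An element of $\cW\cap N$ is a wall class on every twist. Since K\"ahler classes extend continuously to nearby twists, its sign on the K\"ahler cone of $X_t$ does not depend on $t$. We first find a class with the same signs and with bounded pairing against $e$.

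Choose $z_1,\dots,z_l\in\cW\cap N$ representing the image of this set in $N/\ZZ e$. By \eqref{eq:count}, $l$ is bounded. Choose a K\"ahler class $\omega$ on $X$ with $(\omega,e)=1$ and $(\omega,z_i)\notin\ZZ$ for all $i$. Choose $g\in\Lambda$ such that $c_0=(g,e)$ is positive and minimal, so that $c_0$ divides $\disc\Lambda$. The linear form $(\omega-g/c_0,\cdot)$ vanishes on $e$, and $N/\ZZ e$ is definite. Hence there are real numbers $\lambda_j$ with
$$(\omega,z_i)=\frac{(g,z_i)}{c_0}+\sum_j\lambda_j(z_j,z_i)\qquad(1\leq i\leq l).$$
Adding $c_0\sum_j\lfloor\lambda_j\rfloor z_j$ to $g$, we may assume that $0\leq\lambda_j<1$. Then the numbers $\beta_i=\lfloor(\omega,z_i)\rfloor-(g,z_i)/c_0$ are bounded elements of $c_0^{-1}\ZZ$, and $|(z_j,z_i)|\leq C_0$. So the system
$$\beta_i<\sum_j\lambda'_j(z_j,z_i)<\beta_i+1\qquad(1\leq i\leq l)$$
belongs to a finite list determined by the deformation type. It has the real solution $\lambda$, hence a rational solution $\lambda'$ with bounded denominators.

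Put $\xi=g/c_0+\sum_j\lambda'_jz_j$. Then $(\xi,e)=1$, and $(\xi,z_i)$ lies between the same two consecutive integers as $(\omega,z_i)$. Thus $\xi$ and $\omega$ have the same sign on all classes $z_i+ue$ with $u\in\ZZ$, and hence on $\cW\cap N$. Choose a bounded integer $c>0$ with $c\xi\in\Lambda$. Adding a multiple of $e$ to $c\xi$, we obtain $h\in\Lambda$ with
$$(h,e)=c,\qquad C_0c^2<q(h)\leq C_0c^2+2c.$$

Choose $t$ with $(h,\sigma+te)=0$. Then $h$ lies in the positive cone of $X_t$, which is therefore projective. Let $z$ be a wall class which is positive on the K\"ahler cone of $X_t$. Since $e$ is nef, $(z,e)\geq 0$. We have $(z,h)>0$ by construction if $(z,e)=0$, and by Lemma~\ref{lem:cusp} otherwise. Hence $h$ is ample by (H1).

By \cite{KM83}, a bounded multiple $Mh$ is very ample. As the canonical class is trivial and $e$ is nef, both $H=(2n+2)Mh$ and $H+e$ are very ample \cite[Example~1.8.23]{Laz04}. Their degrees are bounded by Fujiki's relation. So the triples $(X_t,h,e)$ occur in a family of polarized hyperk\"ahler varieties with a nontrivial isotropic line bundle $\cL$, over a base $S$ of finite type.

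It remains to bound the integer $\mu$ with $f^*\cO(1)=\mu e$, since then the graph of $f$ has bounded degree. Let $S_\mu$ be the set of $s\in S$ such that $\cL_s^{\otimes\mu}$ is globally generated with $h^0=n+1$. These sets are constructible, and pairwise disjoint by (H2). They are open in the classical topology, because a Lagrangian fibration deforms along with its line bundle \cite{Mat16}. Hence they are Zariski open, and only finitely many are nonempty.
\end{proof}

For a Lagrangian fibration $f$, let $U\subset\PP^n$ be the largest open set over which $f$ is smooth. Then $f^{-1}(U)$ is a torsor under an abelian scheme $A\to U$. Put
$$\Sigma(f)=\{y\in\PP^n:\chi(f^{-1}(y))\neq 0\}.$$

\begin{corollary}\label{cor:bounded}
As $f$ ranges over the Lagrangian fibrations on projective varieties of the fixed type, the following hold.
\begin{enumerate}[\rm(i)]
\item The reduced fibres of $f$ form a bounded set.
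\item The closure of $\Sigma(f)$ has bounded degree.
\item The group $\pi_1(f^{-1}(U))$ has a bounded number of generators.
\item There is a constant $p_0$ such that $A[p]$ has no nonzero section over $U$ for any prime $p>p_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Twisting changes neither the fibres nor the underlying continuous map, so we may restrict to the bounded set of Proposition~\ref{prop:bounded}. This gives (i), and also (ii), since the Euler characteristic of the fibres is a constructible function. By topological local triviality, there are finitely many possibilities for $\pi_1(f^{-1}(U))$, and for $\pi_1(U)$ together with its representation on the lattice $\mathbb V=H_1(A_y,\ZZ)$. This gives (iii).

Since $H^1(X,\QQ)=0$, the global invariant cycle theorem and the polarization show that $\mathbb V$ has no nonzero invariants. If $\gamma_1,\dots,\gamma_r$ generate $\pi_1(U)$, the map $v\mapsto(\gamma_iv-v)_i$ is therefore injective. It remains injective modulo all large primes, which proves (iv).
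\end{proof}

\subsection{Uniform potential density for two fibrations}
We now combine Corollary~\ref{cor:bounded} with the results of Section~\ref{sec:points}. Note that no bound is assumed on the intersection number of the two fibrations.

\begin{theorem}\label{thm:two}
Let $Y$ be a hyperk\"ahler variety of the fixed type over $k$, with Lagrangian fibrations $f_1,f_2:Y\to\PP^n_k$ whose classes $f_i^*\cO(1)$ are not proportional. If $Y(k)\neq\varnothing$ or $\chi(Y_\CC)\neq 0$, then $Y$ has Zariski dense rational points over a bounded extension.
\end{theorem}

\begin{proof}
The classes $\eta_i=f_i^*\cO(1)$ are isotropic and $(\eta_1,\eta_2)>0$, so $\eta_1^n\eta_2^n>0$ by Fujiki's relation. Hence the morphism $(f_1,f_2):Y\to\PP^n\times\PP^n$ is surjective. In other words, each fibration maps \emph{every} fibre of the other onto $\PP^n$. Let $U_i$ be the open set over which $f_i$ is smooth. Fix a morphism $\varphi$ as in \eqref{eq:phi} for the torsor $f_1^{-1}(U_1)$. Its degree will play no role.

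We first choose a point $y_0\in\PP^n$ of bounded degree. If $Y(k)\neq\varnothing$, we take the image of a rational point under $f_2$. Otherwise $\chi(Y_\CC)\neq 0$. Then $\Sigma(f_2)$ is nonempty, as we see by stratifying the base so that $f_2$ is topologically locally trivial. This constructible set is defined over $k$, because Euler characteristics can be computed in $\ell$-adic cohomology. A general linear subspace over $k$ of complementary dimension meets its closure in a nonempty finite subset of $\Sigma(f_2)$. By Corollary~\ref{cor:bounded}(ii), this gives a point $y_0\in\Sigma(f_2)$ of bounded degree.

After a bounded extension, $y_0$ is rational. By Corollary~\ref{cor:bounded}(i) and Proposition~\ref{prop:forms}, points of bounded degree are dense in $F=f_2^{-1}(y_0)_{\mathrm{red}}$. Since $f_1(F)=\PP^n$, one of them lies over $U_1$. After a bounded extension, we thus have a smooth fibre $F_1$ of $f_1$ with a rational point. By Lemma~\ref{lem:normal}, we may assume that $F_1$ has an embedding of bounded degree over $k$.

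The open subset $F_1\cap f_2^{-1}(U_2)$ is nonempty. By Lemma~\ref{lem:nondegenerate}, after a bounded extension it contains a rational point $z$ with $\varphi(z)$ nondegenerate. The fibre $F_2$ of $f_2$ through $z$ is an abelian variety with origin $z$. We apply Lemma~\ref{lem:normal} to $F_2$, and Lemma~\ref{lem:nondegenerate} to its identity map. After one more bounded extension, $F_2$ has a nondegenerate rational point, so $F_2(k)$ is dense. Finally, $M=F_2\cap f_1^{-1}(U_1)$ contains $z$ and dominates $U_1$. Lemma~\ref{lem:multisection} shows that $Y(k)$ is dense.
\end{proof}

\section{Hyperk\"ahlers with one Lagrangian fibration}\label{sec:one}
In this section, we reduce the main theorem to Theorem~\ref{thm:two}. We first construct a suitable twist over $\CC$, and then control its field of definition.

\subsection{Constructing two regular fibrations on a twist}
We begin with the multiplication maps between twists, in the manner of \cite[Lemma~4.6]{Gon26}.

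\begin{lemma}\label{lem:multiplication}
Let $f:X_0\to\PP^n$ be a Lagrangian fibration on a complex hyperk\"ahler variety, with a multisection of degree $\delta$. Let $p\equiv 1\pmod\delta$ be a prime with $p>p_0$. If $X_t$ and $X_{pt}$ are projective, there is a rational map $\phi:X_t\dashrightarrow X_{pt}$ over $\PP^n$ whose restriction over $U$ is a finite \'etale cover of degree $p^{2n}$ with no nontrivial deck transformation.
\end{lemma}

\begin{proof}
Let $\varphi$ be given by the multisection, and put $\phi_0(x)=x+\frac{p-1}{\delta}\varphi(x)$. This is a rational self-map of $X_0$, regular over $U$, and $\phi_0(x+a)=\phi_0(x)+pa$ by \eqref{eq:phi}. Vertical vector fields act on smooth fibres by translations, so
$$\phi_0\circ\exp(tv_{ij})=\exp(ptv_{ij})\circ\phi_0 .$$
By (H4), the restrictions of $\phi_0$ to the sets $f^{-1}(B_i)$ glue to a meromorphic map $\phi:X_t\dashrightarrow X_{pt}$, which is rational by Chow's theorem. On each smooth fibre it is affine with linear part $p$, so it is finite \'etale of degree $p^{2n}$ over $U$. A deck transformation is the translation by a section of $A[p]$, and is trivial by Corollary~\ref{cor:bounded}(iv).
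\end{proof}

In \cite[Proposition~4.5]{Gon26}, the order of the twist depends on the variety, and the second isotropic class is in general only movable. We need the degree to be fixed and both classes to be nef on the same model.

\begin{theorem}\label{thm:twist}
There is a prime $p$, depending only on the deformation type, with the following property. Let $X$ be a complex hyperk\"ahler variety of this type such that $\NS(X)$ contains a nonzero isotropic class. Then there are hyperk\"ahler varieties $X'$, $Y$, $Y'$ of the same type, Lagrangian fibrations on $X'$ and $Y$ which are smooth over the same open set $U\subset\PP^n$, and a rational map $\phi:Y\dashrightarrow X'$ over $\PP^n$, such that:
\begin{enumerate}[\rm(i)]
\item $X'$ is birational to $X$, and $Y'$ is birational to $Y$;
\item over $U$, the map $\phi$ is finite \'etale of degree $p^{2n}$ and has no nontrivial deck transformation;
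\item $Y'$ has two regular Lagrangian fibrations whose classes are not proportional.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cusp}, we may assume that $X$ has a Lagrangian fibration. We move the origin of its family of twists to the member given by Proposition~\ref{prop:bounded}. Thus $X_0$ has period $\sigma$, an ample class $h$ with $c=(h,e)$ bounded, and a multisection of bounded degree $\delta$ cut out by hyperplanes. We rescale the parameter so that $X_t$ has period $\sigma+te/c$. For $r\in\ZZ$ and $y\in K$, we then have
\begin{equation}\label{eq:algebraic}
rh+y\in\NS(X_t)\iff(y,\sigma)+rt=0 .
\end{equation}
Note that $c\Lambda\subset\ZZ h\oplus K$. Let $c_*$ and $\delta_*$ be integer bounds for $c$ and $\delta$, and put $C=c_*^2C_0$. By (H3), there is an integer $m>0$ such that the $m$th power of every element of $O(\Lambda)$ is a monodromy operator. By Dirichlet's theorem, we can fix a prime
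$$p\equiv 1\pmod{\delta_*!},\qquad p>\max\bigl\{p_0,\ 2mc_*,\ |\disc\Lambda|,\ 2C^2(2\sqrt C+1)^b+1\bigr\}.$$

\emph{Step 1: the candidates.} The group $P=(K,\sigma)\subset\CC$ is isomorphic to $K/N$, and is free of rank at least two. Write $X=X_s$. Since $X$ is projective, \eqref{eq:algebraic} shows that $s\in P_\QQ$. Let $d$ be the order of $s$ in $P_\QQ/P$, and write $s=-(w,\sigma)/d$ with $w\in K$. By minimality, $(w,\sigma)$ is not divisible in $P$ by any prime factor of $d$. We stress that $d$ is unbounded and may be divisible by $p$. For $a\in 2mcK$, put
$$w_a=w+da,\qquad t=-\frac{(w_a,\sigma)}{pd},\qquad Y=X_t,\qquad X'=X_{pt}=X_{s-(a,\sigma)} .$$

For $v\in 2K$, the Eichler transvection
$$E_v(\alpha)=\alpha+(\alpha,v)e-(\alpha,e)v-\tfrac12q(v)(\alpha,e)e$$
belongs to $O(\Lambda)$, and $E_v^m=E_{mv}$. Hence $E_{-a/c}$ is a monodromy operator. It sends the period of $X$ to that of $X'$, so $X'$ is projective and birational to $X$ by (H3).

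By \eqref{eq:algebraic}, the class $x=pd\,h+w_a$ lies in $\NS(Y)$, and $(x,e)>0$. So $x+\lambda e$ has positive square for large $\lambda$, and $Y$ is projective. Lemma~\ref{lem:multiplication} gives the map $\phi$ of (ii). Furthermore,
$$e'=x-\frac{q(x)}{2(x,e)}\,e$$
is a rational isotropic class in the closure of the positive cone of $Y$, not proportional to $e$. We will choose $a$ so that no wall class has opposite nonzero signs on $e$ and $e'$.

\emph{Step 2: a separating wall gives a congruence.} Assume that
\begin{equation}\label{eq:primitive}
(w_a,\sigma)\notin pP .
\end{equation}
Then no prime factor of $pd$ divides $(w_a,\sigma)$ in $P$, so $t$ has order exactly $pd$ in $P_\QQ/P$. By \eqref{eq:algebraic},
$$\NS(Y)\cap(\ZZ h\oplus K)=\ZZ x\oplus N .$$
Suppose that some wall class is positive on $e$ and negative on $e'$. Multiplying it by $c$, we get a class $z=rx+\nu$ with $r\geq 1$, $\nu\in N$ and $q(z)\geq-C$. The number
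$$j=-2(z,e')=-rq(x)-2(\nu,x)$$
is a positive integer, and $q(z)=-rj+q(\nu)$. Since $q(\nu)\leq 0$, we obtain
\begin{equation}\label{eq:triples}
1\leq r\leq C,\qquad 1\leq j\leq C,\qquad -C\leq q(\nu)\leq 0 .
\end{equation}
As $x\equiv w_a$ modulo $pd\Lambda$, the definition of $j$ gives
\begin{equation}\label{eq:congruence}
G(a):=rq(w+da)+2(\nu,w+da)+j\equiv 0\pmod{pd}.
\end{equation}
The function $G$ depends only on $r$, $j$ and the class of $\nu$ in $N/\ZZ e$. By \eqref{eq:count}, at most $C^2(2\sqrt C+1)^b$ such triples satisfy \eqref{eq:triples}, and this list of triples does not depend on $a$.

\emph{Step 3: avoiding the congruences.} Fix a triple from the list. If $d\nmid G(0)$, then \eqref{eq:congruence} has no solution. Otherwise it is equivalent to
\begin{equation}\label{eq:polynomial}
\frac{G(0)}{d}+2(rw+\nu,a)+rd\,q(a)\equiv 0\pmod p .
\end{equation}
We claim that the left side is a nonzero polynomial on $K/pK$. Since $p\nmid 2\disc\Lambda$, the radical of the form on $K/pK$ is $\FF_pe$. Also $p\nmid r$. If $p\nmid d$, the quadratic term is therefore nonzero. If $p\mid d$, then $(rw+\nu,\sigma)=r(w,\sigma)\notin pP$. Hence $rw+\nu\notin pK+\ZZ e$, and the linear term is nonzero. This proves the claim.

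A nonzero polynomial of degree at most two vanishes on a proportion at most $2/p$ of $K/pK$. Condition \eqref{eq:primitive} always holds if $p\mid d$, and otherwise it fails on a proportion at most $1/p$. By the choice of $p$, some class in $K/pK$ satisfies \eqref{eq:primitive} and none of the congruences \eqref{eq:polynomial}. Since $p\nmid 2mc$, it has a representative $a\in 2mcK$. We fix this $a$.

\emph{Step 4: the two fibrations.} By local finiteness of the walls, $e+e'$ lies in the closure of some chamber of $Y$. Let $z$ be a wall class which is positive on this chamber. Then $(z,e)+(z,e')\geq 0$, and by Steps~2 and~3 the two terms do not have opposite nonzero signs. So both are nonnegative. Hence the closure of the chamber contains both $e$ and $e'$. By (H1), a birational model $Y'$ of $Y$ has two nonproportional nef isotropic divisor classes, and (H2) gives (iii).
\end{proof}

\subsection{Descending the twist to a bounded extension}
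We first show that birational models and their fibrations only cost a bounded extension.

\begin{lemma}\label{lem:models}
Let $V$ be a geometrically integral variety over $k$ such that $V_\CC$ is birational to a hyperk\"ahler variety $Y$ of the fixed type. After a bounded extension, $V$ is birational over $k$ to a hyperk\"ahler variety $Y_0$ with $Y_{0,\CC}\simeq Y$. After a further bounded extension, any given Lagrangian fibration of $Y$ comes from a morphism $Y_0\to\PP^n_k$.
\end{lemma}

\begin{proof}
We may assume that $V$ is smooth and projective. It has a nonzero regular $2n$-form, unique up to a scalar. Let $V^\circ$ be the complement of its zero divisor. This form has order zero along a divisorial valuation exactly when the valuation is that of a prime divisor of $V^\circ_\CC$, and the same holds for $Y$. Therefore $V^\circ_\CC$ and $Y$ are isomorphic in codimension one. Since $\Pic^0_V=0$, it follows that
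$$\Pic(V^\circ_{\bar k})=\Pic(V^\circ_\CC)=\Pic(Y)$$
is free of rank at most $b$. By Minkowski's theorem, the Galois action on it becomes trivial after a bounded extension. Summing the conjugates of a divisor, we see that every class then has a positive multiple represented by a divisor on $V^\circ$ over $k$.

Let $H$ be such a divisor whose class is ample on $Y$. Then
$$Y_0=\operatorname{Proj}\bigoplus_{j\geq 0}H^0(V^\circ,jH)$$
is birational to $V$ over $k$, and $Y_{0,\CC}\simeq Y$. The same construction with the class of a Lagrangian fibration gives a morphism from $Y_0$ to a Severi--Brauer variety of dimension $n$. The latter splits over an extension of degree at most $n+1$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $X$ be a hyperk\"ahler variety of the fixed type over $k$ such that $\NS(X_{\bar k})$ contains a nonzero isotropic class. After a bounded extension, there is a dominant rational map $Y_0\dashrightarrow X$ of degree $p^{2n}$ over $k$, where $Y_0$ is a hyperk\"ahler variety of the same type with two Lagrangian fibrations $Y_0\to\PP^n_k$ whose classes are not proportional.
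\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:twist} to $X_\CC$. By Lemma~\ref{lem:models}, we may replace $X$ by a birational model and assume that $X_\CC=X'$, with its fibration $f$ defined over $k$. Put $T=f^{-1}(U)$. The map $\phi$ restricts to a connected finite \'etale cover of $T_\CC$. This cover descends to $T_{\bar k}$, because in characteristic zero the \'etale fundamental group is invariant under extensions of algebraically closed fields.

By Corollary~\ref{cor:bounded}(iii), the number of isomorphism classes of covers of $T_{\bar k}$ of degree $p^{2n}$ is bounded. The Galois group permutes these classes. After a bounded extension, our cover is therefore isomorphic to all its conjugates. Since it has no nontrivial automorphism, these isomorphisms are unique and satisfy the cocycle condition. By Weil descent, the cover comes from a finite \'etale cover $V\to T$ over $k$. Now $V_\CC$ is birational to $Y'$, and we apply Lemma~\ref{lem:models} to $V$ and the two fibrations of $Y'$.
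\end{proof}

\subsection{The main theorem and its applications}\label{sec:main}
In this subsection, $k$ is an arbitrary field of characteristic zero.

\begin{theorem}\label{thm:main}
For every $n$ there is a constant $D(n)$ with the following property. Let $X$ be a hyperk\"ahler variety of dimension $2n$ over $k$ with $b_2(X)\geq 5$, such that $\NS(X_{\bar k})$ contains a nonzero isotropic class. Assume that $\chi(X)\neq 0$ or that $X(k)\neq\varnothing$. Then $X(L)$ is Zariski dense for some extension $L/k$ of degree at most $D(n)$. The condition $\chi(X)\neq 0$ holds for all known types.
\end{theorem}

\begin{proof}
The variety $X$, together with a rational point if there is one, descends to a finitely generated subfield $k_0\subset k$. If $L_0/k_0$ satisfies the conclusion, then so does a compositum of $L_0$ and $k$. We may therefore assume that $k$ is finitely generated. In each dimension, only finitely many deformation types contain a Lagrangian fibration \cite{EFGMS}. By Lemma~\ref{lem:cusp} and (H3), it thus suffices to find a bound for a fixed type.

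Let $Y_0\dashrightarrow X$ be given by Proposition~\ref{prop:descent}. If $\chi(X)\neq 0$, then $\chi(Y_0)=\chi(X)\neq 0$. If $X(k)\neq\varnothing$, then local parameters at a rational point define a valuation of $k(X)$, trivial on $k$, with residue field $k$. An extension of it to $k(Y_0)$ has residue degree at most $p^{2n}$, and its centre is a closed point of $Y_0$ of degree at most $p^{2n}$. In both cases, Theorem~\ref{thm:two} applies to $Y_0$ after a bounded extension. Hence $Y_0$, and with it $X$, has dense rational points over a bounded extension.

For the last assertion, the Euler characteristic is positive in $K3^{[n]}$-type and generalized Kummer type \cite{GS93}. It equals $1920$ for OG6 \cite{Rap07} and $176904$ for OG10 \cite{HLS19}.
\end{proof}

\begin{remark}
For the known types, the proof does not use \cite{EFGMS,EM26,OAI26a,OAI26b}. For other types, we do not know whether the Euler characteristic can vanish. If it cannot, Theorem~\ref{thm:main} answers Question~\ref{q:uniform} whenever $b_2\geq 5$.
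\end{remark}

We close with the applications announced in the introduction.

\begin{corollary}\label{cor:rank5}
Let $X$ be a hyperk\"ahler variety of known type and dimension $2n$ over $k$, of geometric Picard rank at least five. Then $X$ has dense rational points over an extension of degree at most $D(n)$.
\end{corollary}

\begin{proof}
The lattice $\NS(X_{\bar k})$ is indefinite of rank at least five, so it is isotropic by Meyer's theorem.
\end{proof}

\begin{corollary}\label{cor:local}
Let $k$ be a $p$-adic field or $\CC((t))$, and fix $n$. There is one finite extension $L/k$ such that $X(L)$ is Zariski dense for every hyperk\"ahler variety $X/k$ of known type and dimension $2n$ which has a rational Lagrangian fibration over $\bar k$.
\end{corollary}

\begin{proof}
The field $k$ has finitely many extensions of degree at most $D(n)$. Let $L$ be their compositum.
\end{proof}

The last application makes no assumption on the Picard lattice.

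\begin{corollary}\label{cor:kummer}
There is an absolute constant $D$ such that for every sixfold $X$ of generalized Kummer type over $k$, there is an extension $L/k$ of degree at most $D$ for which the closed points of degree at most $32$ are Zariski dense in $X_L$.
\end{corollary}

\begin{proof}
As before, we may assume that $k$ is finitely generated. Let $G$ be the group generated by the automorphisms of $X_{\bar k}$ which act trivially on $H^2$ and whose fixed locus has a component of dimension four. By a theorem of Floccari \cite{Flo24}, $G\simeq(\ZZ/2\ZZ)^5$, and $X_\CC/G$ has a resolution $M$ of $K3^{[3]}$-type. Since $G$ is Galois stable, the quotient $X/G$ is defined over $k$.

The transcendental lattice of $M$ has rank at most that of $X$, hence at most six. As $b_2(M)=23$, the Picard rank of $M$ is at least $17$. By Lemma~\ref{lem:models} and Corollary~\ref{cor:rank5}, the variety $X/G$ has dense rational points over a bounded extension $L$. Their preimages in $X_L$ are dense and have degree at most $32$.
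\end{proof}

\begin{thebibliography}{EFGMS}

\bibitem[Aba24]{Aba24} A.~Abasheva, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations II}, arXiv:2407.09178.

\bibitem[AR21]{AR21} A.~Abasheva and V.~Rogov, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations}, arXiv:2112.10921.

\bibitem[AV15]{AV15} E.~Amerik and M.~Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015).

\bibitem[AV20]{AV20} E.~Amerik and M.~Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020); arXiv:1604.03927.

\bibitem[AVo08]{AVo08} E.~Amerik and C.~Voisin, \emph{Potential density of rational points on the variety of lines of a cubic fourfold}, Duke Math. J. 145 (2008).

\bibitem[BT00]{BT00} F.~Bogomolov and Yu.~Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. 4 (2000).

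\bibitem[Cam04]{Cam04} F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004).

\bibitem[EFGMS]{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, arXiv:2507.00973.

\bibitem[EM26]{EM26} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[FC90]{FC90} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Flo24]{Flo24} S.~Floccari, \emph{Sixfolds of generalized Kummer type and K3 surfaces}, Compos. Math. 160 (2024).

\bibitem[Gon26]{Gon26} T.~Gong, \emph{On potential density of rational points on hyperkahler varieties}, arXiv:2611.00311.

\bibitem[GS93]{GS93} L.~G\"ottsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).

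\bibitem[HT00]{HT00} B.~Hassett and Yu.~Tschinkel, \emph{Abelian fibrations and rational points on symmetric products}, Internat. J. Math. 11 (2000).

\bibitem[HLS19]{HLS19} K.~Hulek, R.~Laza and G.~Sacc\`a, \emph{The Euler number of hyper-K\"ahler manifolds of OG10 type}, preprint (2019).

\bibitem[Huy99]{Huy99} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, ibid. 152 (2003).

\bibitem[Kim26]{Kim26} Y.-J.~Kim, \emph{Note on OpenAI's proof of the base of Lagrangian fibrations}, arXiv:2611.29056.

\bibitem[Kle05]{Kle05} S.~Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Amer. Math. Soc., 2005.

\bibitem[KM83]{KM83} J.~Koll\'ar and T.~Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. 105 (1983).

\bibitem[LN22]{LN22} K.-W.~Lai and M.~Nakahara, \emph{Uniform potential density for rational points on algebraic groups and elliptic K3 surfaces}, Int. Math. Res. Not. (2022); arXiv:2010.00563.

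\bibitem[Lan83]{Lan83} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011.

\bibitem[Mar14]{Mar14} E.~Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, in: Algebraic and complex geometry, Springer, 2014.

\bibitem[Mat16]{Mat16} D.~Matsushita, \emph{On deformations of Lagrangian fibrations}, in: K3 surfaces and their moduli, Birkh\"auser, 2016.

\bibitem[Mat17]{Mat17} D.~Matsushita, \emph{On isotropic divisors on irreducible symplectic manifolds}, Adv. Stud. Pure Math. 74 (2017).

\bibitem[MO22]{MO22} G.~Mongardi and C.~Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. 300 (2022).

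\bibitem[MR21]{MR21} G.~Mongardi and A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. 146 (2021).

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem[Rap07]{Rap07} A.~Rapagnetta, \emph{Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. 256 (2007).

\bibitem[Saw16]{Saw16} J.~Sawon, \emph{A finiteness theorem for Lagrangian fibrations}, J. Algebraic Geom. 25 (2016).

\bibitem[Ver13]{Ver13} M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013); errata, ibid. 169 (2020).

\bibitem[Vrd76]{Vrd76} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).

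\end{thebibliography}

\end{document}
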